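\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bi}{\mathbf{i}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cR}{\mathcal{R}_n}
\newcommand{\fT}{\mathfrak{T}_n}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\res}{res}

\title[Decomposition numbers via functions on tableaux]{Decomposition numbers of generalised Temperley-Lieb algebras via polynomial functions on tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Lehrer and Lyu on the decomposition matrix of the generalised Temperley-Lieb algebra of type $G(r,1,n)$. We replace each cell module by a quotient of the polynomial representation of the KLR algebra. The constant polynomial then gives a lower bound for each decomposition number, and an average over a symmetric group gives the matching upper bound. Nothing about the blob algebra is assumed.
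\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Temperley-Lieb algebras of types $B_n$ and $G(r,1,n)$}
The Temperley-Lieb algebra of type $B_n$, or blob algebra, goes back to Martin and Saleur \cite{MS}. In characteristic $0$ its decomposition numbers are all $0$ or $1$. They were found by Martin and Woodcock \cite{MW}, and by other methods by Graham and Lehrer \cite{GL03} and Ryom-Hansen \cite{RH}. Plaza \cite{Pl} computed the graded numbers. He proves that certain idempotent truncations are positively graded, filters their cell modules by degree, and concludes with a counting argument. Bowman, Cox and Speyer \cite{BCS} treat related algebras of any level by means of path bases and Soergel's algorithm. Libedinsky and Plaza \cite{LP} express the answer for the blob algebra through $p$-Kazhdan-Lusztig polynomials.

In \cite{LL}, Lehrer and Lyu introduce a quotient $TL_{r,1,n}$ of the cyclotomic Hecke algebra which is the blob algebra when $r=2$. Their main theorem, in \cite[\S6.3]{LL}, gives its decomposition matrix. The proof has three stages. A cell datum is derived from the basis of the generalised blob algebra constructed by Lobos and Ryom-Hansen \cite{LR}. Garnir tableaux are then used to match each cell module and its bilinear form with those of a blob algebra. Finally, the decomposition numbers of the blob algebra are quoted.

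\subsection{Objectives of this paper}
Our aim is to prove this theorem directly and under the same hypotheses; it is Theorem \ref{main} below. We regard a standard tableau as a point of affine $n$-space. The polynomials vanishing at the tableaux of shape $\lambda$ form a submodule of the polynomial representation of the KLR algebra, and so do their leading forms. The quotient $M(\lambda)$ by the leading forms has the same composition factors as the cell module $W(\lambda)$. Suppose that some tableau of shape $\lambda$ has the residue sequence attached to $\mu$. The theorem then comes down to two observations about the corresponding weight space.
\begin{enumerate}
\item The constant polynomial $1$ survives in a common quotient of $M(\lambda)$ and $M(\mu)$. Hence $L(\mu)$ occurs in $M(\lambda)$.
\item The tableaux in question form one orbit of a symmetric group. Averaging over this group makes every function constant, so $L(\mu)$ occurs at most once.
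\end{enumerate}
The argument needs no degrees of tableaux, Gram matrices, homomorphisms between cell modules or Kazhdan-Lusztig combinatorics. Its outside inputs are the standard spanning set and polynomial representation of the KLR algebra, and the classification of the simple modules of a cellular algebra.

Several of the ideas have earlier sources. Passing to the leading forms of the ideal of a finite set is the method of Garsia and Procesi \cite{GP}. Our formula \eqref{eval} is a seminormal form for a deformation of the cyclotomic relation, in the spirit of Hu and Mathas \cite{HM16} and Evseev and Mathas \cite{EM}. Lemma \ref{words} restates the description of tableaux by reflected walks used in \cite{Pl,BCS}. The elements in Lemma \ref{brick} are the brick transpositions of Kleshchev, Mathas and Ram \cite{KMR}, which appear for the blob algebra as the diamonds of \cite{LP,LPR}. Our contribution is to obtain both bounds from the modules $M(\lambda)$.

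\subsection{The content of this work}
Section \ref{s2} fixes notation, and Section \ref{s3} constructs $M(\lambda)$. The statement of the theorem presupposes a cell datum, which we verify in Section \ref{s4} so that no result of \cite{LL} or \cite{LR} is assumed. A reader who accepts the cell datum needs only the last paragraph of that section. The decomposition numbers are determined in Section \ref{s5}.

\section{Multipartitions, KLR algebras and $TL_{r,1,n}$}\label{s2}

In this section, we set up the objects which occur in the theorem. Throughout, $R$ is a field of characteristic $0$, $I=\mathbb{Z}/e\mathbb{Z}$ with $e\geq0$, and $r\geq2$. As in \cite{LL}, we fix a dominant weight $\Lambda=\Lambda_{\kappa_1}+\dots+\Lambda_{\kappa_r}$ whose \emph{charges} $\kappa_u\in I$ satisfy
\begin{equation}\label{sep}
\kappa_u-\kappa_v\notin\{0,\pm1,\pm2\}\quad\text{for }u\neq v.
\end{equation}
In particular $e=0$ or $e\geq6$. Two residues are \emph{distant} if their difference is not $0$ or $\pm1$.

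\subsection{One-column multipartitions and words}
Let $\fT$ be the set of one-column $r$-partitions of $n$ with at most two non-empty components. We call the components \emph{columns}. The node in row $a$ of column $l$ is written $(a,l)$ and has residue $\kappa_l+1-a$. Nodes are ordered lexicographically. We write $\lambda\unlhd\mu$ if, for each node $\gamma$, the diagram of $\lambda$ has at least as many nodes $\leq\gamma$ as that of $\mu$.

Let $b(\lambda)$ be the number of rows of $\lambda$ which contain two nodes. The only property of the order that we need is
\begin{equation}\label{order}
\lambda\lhd\mu\quad\text{if $\lambda$ and $\mu$ lie in the same two columns and }b(\lambda)>b(\mu).
\end{equation}
This holds because, for every $j$, the $j$th smallest node of $\lambda$ is at most the $j$th smallest node of $\mu$.

We identify a standard tableau $t$ with the word $(t_1,\dots,t_n)$, where $t_k$ is the column containing $k$. Thus $\Std(\lambda)$ consists of the words with $|\lambda^{(l)}|$ letters equal to $l$ for each $l$. The residue sequence $\res(t)\in I^n$ has $k$th term
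\[
\kappa_{t_k}-\#\{j<k\mid t_j=t_k\}.
\]
The symmetric group acts on words and on $I^n$ by place permutations, and $s_k=(k,k+1)$. If $t_k\neq t_{k+1}$, then $\res(s_kt)=s_k\res(t)$.

Let $t^\lambda$ be the tableau in which the nodes are filled in increasing order, and put $\bi^\lambda=\res(t^\lambda)$. As a word,
\[
t^\lambda=(uv)^b\,w^{n-2b},\qquad b=b(\lambda),\quad u<v,\quad w\in\{u,v\}.
\]

\subsection{The KLR algebra and its polynomial representation}
The KLR algebra $\cR$ has generators $e(\bi)$ for $\bi\in I^n$, $y_1,\dots,y_n$ and $\psi_1,\dots,\psi_{n-1}$. The $e(\bi)$ are orthogonal idempotents with sum $1$. The $y_k$ commute with each other and with the $e(\bi)$. The element $\psi_k$ commutes with $y_j$ for $j\neq k,k+1$ and with $\psi_j$ for $|j-k|>1$. The remaining relations are $\psi_ke(\bi)=e(s_k\bi)\psi_k$ and
\begin{gather}
(\psi_ky_{k+1}-y_k\psi_k)e(\bi)=(y_{k+1}\psi_k-\psi_ky_k)e(\bi)=\delta_{i_k,i_{k+1}}e(\bi),\label{dot}\\
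\psi_k^2e(\bi)=\begin{cases}0&\text{if }i_{k+1}=i_k,\\ \pm(y_{k+1}-y_k)e(\bi)&\text{if }i_{k+1}=i_k\pm1,\\ e(\bi)&\text{otherwise,}\end{cases}\label{quad}\\
(\psi_k\psi_{k+1}\psi_k-\psi_{k+1}\psi_k\psi_{k+1})e(\bi)=\begin{cases}\pm e(\bi)&\text{if }i_{k+2}=i_k,\ i_{k+1}=i_k\pm1,\\0&\text{otherwise.}\end{cases}\label{braid}
\end{gather}
When $e=0$, we take as usual the direct sum of these algebras over the $\mathfrak S_n$-orbits in $I^n$. Every module $N$ is assumed to be the sum of its weight spaces $e(\bi)N$.

The algebra is graded, with $e(\bi)$ in degree $0$ and $y_k$ in degree $2$. The degree of $\psi_ke(\bi)$ is $-2$, $1$ or $0$ in the three cases of \eqref{quad}. Let $*$ be the anti-involution fixing the generators. For $\pi\in\mathfrak S_n$, choose any reduced expression $s_{k_1}\cdots s_{k_\ell}$ and put $\psi_\pi=\psi_{k_1}\cdots\psi_{k_\ell}$.

\begin{thm}\label{poly}
(\cite[\S2.3]{KL}, \cite[Theorem 3.7, Proposition 3.12]{Ro})

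(i) The elements $\psi_\pi y_1^{a_1}\cdots y_n^{a_n}e(\bi)$ span $\cR$. In particular, its degrees are bounded below.

(ii) Let $P=\bigoplus_{\bi\in I^n}P_{\bi}$, where each $P_{\bi}$ is a copy of $R[y_1,\dots,y_n]$. Then $P$ is an $\cR$-module on which $e(\bi)$ acts as the projection onto $P_{\bi}$, $y_k$ acts by multiplication, and
\begin{equation}\label{act}
(\psi_kf)_{\bi}=\begin{cases}(s_kf_{\bi}-f_{\bi})/(y_k-y_{k+1})&\text{if }i_{k+1}=i_k,\\ (y_k-y_{k+1})\,s_k(f_{s_k\bi})&\text{if }i_{k+1}=i_k-1,\\ s_k(f_{s_k\bi})&\text{otherwise.}\end{cases}
\end{equation}
\end{thm}

\subsection{The algebra $TL_{r,1,n}$}
We use the presentation of \cite[\S3.2]{LL}, in which the cell datum and the main theorem are formulated.

\begin{defn}\label{TL}
The algebra $A=TL^\Lambda_{r,1,n}$ is the quotient of $\cR$ by the ideal generated by $y_1$ and by those $e(\bi)$ for which one of the following holds:
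\begin{enumerate}
\item[(T1)] $i_1$ is not a charge;
\item[(T2)] $i_2=i_1+1$;
\item[(T3)] $i_1,i_2,i_3$ are three distinct charges.
\end{enumerate}
We write $e(t)=e(\res(t))$ and $e_\lambda=e(\bi^\lambda)$.
\end{defn}

\begin{rem}
The other definition in \cite{LL} is the quotient of the Hecke algebra $H(r,1,n)$ by the idempotents $E_0^{(l)},E_1,\dots,E_{n-2}$. These belong to the one-dimensional representations of the rank two parabolic subalgebras in which each $T_k$ with $k\geq1$ acts by $q$. We do not need this form, but the two agree under the isomorphism of Brundan and Kleshchev \cite{BK}, for the following reason.

The $E_k$ with $k\geq1$ are conjugate, so we may take $n=3$. The algebra $H(r,1,3)$ is semisimple by \eqref{sep} and \cite{Ar}. It therefore suffices to compare annihilators on the simple modules $V_\nu$, which have seminormal bases indexed by standard tableaux \cite{AK}. The $E_0^{(l)}$ kill $V_\nu$ exactly when $\nu$ is one-column, and so do the idempotents (T2). For such $\nu$, any basis vector generates $V_\nu$ over the Hecke algebra of $\mathfrak S_3$, in which $E_1$ is central. If $\nu$ has three non-empty columns, then $V_\nu$ is the regular module of this subalgebra and $E_1V_\nu\neq0$. Otherwise $T_1$ acts by $-1$ on some basis vector, and $E_1V_\nu=0$. The idempotents (T3) make the same distinction.
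\end{rem}

\section{Polynomial functions on tableaux}\label{s3}

In this section, we construct the modules which will replace the cell modules. Regard a word $t$ as a point of $R^n$, and for $f\in P$ put
\[
f(t)=f_{\res(t)}(t_1,\dots,t_n).
\]
Then $(y_kf)(t)=t_kf(t)$ and $(e(\bi)f)(t)=\delta_{\bi,\res(t)}f(t)$. Let $\bi=\res(t)$ and $d=t_k-t_{k+1}$. If $d=0$ then $i_{k+1}=i_k-1$, so \eqref{act} gives
\begin{equation}\label{eval}
(\psi_kf)(t)=\begin{cases}0&\text{if }d=0,\\ d^{-1}\bigl(f(s_kt)-f(t)\bigr)&\text{if }d\neq0,\ i_{k+1}=i_k,\\ d\,f(s_kt)&\text{if }d\neq0,\ i_{k+1}=i_k-1,\\ f(s_kt)&\text{otherwise.}\end{cases}
\end{equation}
Hence, for $\lambda\in\fT$,
\[
K(\lambda)=\{f\in P\mid f(t)=0\text{ for all }t\in\Std(\lambda)\}
\]
is a submodule of $P$. By interpolation, $F(\lambda)=P/K(\lambda)$ is the space of all functions on $\Std(\lambda)$.

\begin{lem}\label{kill}
The module $F(\lambda)$ is annihilated by the idempotents in Definition \ref{TL}, and by $(y_1-u)e(\bi)$ whenever $i_1=\kappa_u$.
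\end{lem}
\begin{proof}
Let $t\in\Std(\lambda)$ and $\bi=\res(t)$. Then $i_1=\kappa_{t_1}$, which determines $t_1$, and $i_2$ is $i_1-1$ or a charge. Two of $t_1,t_2,t_3$ are equal, so one of $i_2,i_3$ has the form $\kappa_l-1$. By \eqref{sep}, none of (T1)--(T3) holds for $\bi$.
\end{proof}

Let $V$ be a graded vector space whose degrees are bounded below, and let $U$ be any subspace. Denote by $\overline U$ the span of the \emph{leading forms}, that is, the top degree components, of the non-zero elements of $U$. Then $V/\overline U$ is the associated graded space of $V/U$ for the filtration by degree, so
\begin{equation}\label{dim}
\dim V/\overline U=\dim V/U.
\end{equation}
A homogeneous linear map which sends $U$ into $U'$ also sends $\overline U$ into $\overline{U'}$.

\begin{defn}
Grade each $P_{\bi}$ by polynomial degree. For $\lambda\in\fT$, put
\[
M(\lambda)=P/\overline{K(\lambda)},\qquad\text{where }\overline{K(\lambda)}=\bigoplus_{\bi}\overline{e(\bi)K(\lambda)}.
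\]
\end{defn}

\begin{lem}\label{M}
$M(\lambda)$ is an $A$-module, and $\dim e(\bi)M(\lambda)$ is the number of $t\in\Std(\lambda)$ with $\res(t)=\bi$.
\end{lem}
\begin{proof}
Each generator of $\cR$ restricts to a homogeneous map from $P_{\bi}$ to $P_{\bi}$ or $P_{s_k\bi}$. So $\overline{K(\lambda)}$ is a submodule, and \eqref{dim} gives the dimensions. By Lemma \ref{kill}, the idempotents in Definition \ref{TL} act as zero. If $i_1=\kappa_u$ and $0\neq f\in P_{\bi}$ is homogeneous, then $y_1f$ is the leading form of $(y_1-u)f\in K(\lambda)$. So $y_1$ acts as zero too.
\end{proof}

\section{The graded cellularity of $TL_{r,1,n}$}\label{s4}

In this section, we verify the cell datum of \cite[\S4]{LL}. The plan is that of \cite{LR}, shortened by the restriction to two columns.

For $t\in\Std(\lambda)$, let $\psi_t=\psi_\pi$, where $\pi$ sends the entry of each node in $t^\lambda$ to its entry in $t$. This is the element $\psi_{d(t)}^*$ of \cite{LL}. For $t,t'\in\Std(\lambda)$, put
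\[
C^\lambda_{t,t'}=\psi_te_\lambda\psi_{t'}^*,\qquad \deg t=\deg(\psi_te_\lambda).
\]

Let $N$ be an $A$-module. We call $\bi$ a \emph{weight} if $e(\bi)N\neq0$. Write $N[c_1,\dots,c_k]$ for the sum of the $e(\bi)N$ such that $\bi$ begins with $c_1,\dots,c_k$. Relations \eqref{dot}--\eqref{braid} give the following facts about a weight $\bi$.
\begin{enumerate}
\item[(a)] If $i_k$ and $i_{k+1}$ are distant, then $\psi_k$ is a bijection $e(\bi)N\to e(s_k\bi)N$ which interchanges $y_k$ and $y_{k+1}$.
\item[(b)] If $y_k$ kills $e(\bi)N$, then $i_{k+1}\neq i_k$. Otherwise we would have both $\psi_ky_{k+1}=1$ and $\psi_k^2=0$ on $e(\bi)N$.
\item[(c)] If $s_k\bi$ is not a weight, then $i_{k+1}=i_k\pm1$ and $y_{k+1}=y_k$ on $e(\bi)N$.
\item[(d)] If neither $s_k\bi$ nor $s_{k+1}\bi$ is a weight, then $i_{k+2}\neq i_k$.
\end{enumerate}

\begin{lem}\label{peel}
Let $N$ be an $A$-module.

(i) Every weight begins with $\kappa_u,\kappa_u-1$ or with $\kappa_u,\kappa_v$ for some $u\neq v$. Moreover $y_2N=0$.

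(ii) If $N[\kappa_u,\kappa_v]=0$ for all $v\neq u$, then every $y_k$ and $\psi_k$ kills $N[\kappa_u]$, and the only possible weight of this space is $(\kappa_u,\kappa_u-1,\dots,\kappa_u-n+1)$.

(iii) For $u\neq v$, the generators on the last $n-2$ places make $N[\kappa_u,\kappa_v]$ a module for $TL_{2,1,n-2}$ with charges $\kappa_u-1,\kappa_v-1$.
\end{lem}
\begin{proof}
(i) Let $\bi$ be a weight. By (b), $i_2\neq i_1$. If $s_1\bi$ is a weight, then $i_2$ is a charge and we apply (a). If not, we apply (c) and (T2).

(ii) By (i) and (T1), $\psi_1$ kills $N[\kappa_u]$. So this space is a submodule, and we may assume that it is $N$. Suppose that $y_kN=0$ and that $i_{k+1}=i_k-1$ for every weight $\bi$, as is the case for $k=1$. Then $s_k\bi$ is not a weight, so $\psi_kN=0$, and $y_{k+1}N=0$ by (c). If $k+2\leq n$, then $i_{k+2}\neq i_{k+1}$ by (b), so $s_{k+1}\bi$ is not a weight either. Now (c) and (d) give $i_{k+2}=i_{k+1}-1$, and we continue by induction.

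(iii) Let $(\kappa_u,\kappa_v,j,\dots)$ be a weight. By \eqref{sep}, $j$ is distant from one of $\kappa_u,\kappa_v$. Since (a) allows us to interchange these two, we may assume that it is $\kappa_v$. By (a) and (i), $y_3$ kills this weight space and $(\kappa_u,j,\kappa_v,\dots)$ is a weight. Then $j=\kappa_u-1$ by (i) and (T3). It remains to check (T2), as (T3) is vacuous for two charges. If the fourth term were $\kappa_u$, then (a) would give a weight $(\kappa_u,\kappa_u-1,\kappa_u,\dots)$, contrary to (i) and (d).
\end{proof}

\begin{lem}\label{span}
Let $N$ be an $A$-module.

(i) If $N\neq0$, then $e_\nu N\neq0$ for some $\nu\in\fT$.

(ii) Let $\lambda\in\fT$ and suppose that $e_\nu N=0$ for all $\nu\lhd\lambda$. For $x\in e_\lambda N$, the vectors $\psi_tx$ with $t\in\Std(\lambda)$ span $Ax$.
\end{lem}
\begin{proof}
Given $u<v$, let $\bz_p$ be the residue sequence of the word $(uv)^p$. Put $N_p=N[\bz_p]$, which is zero if $2p>n$. For $p\geq1$, repeated use of Lemma \ref{peel}(i),(iii) shows that $y_1,\dots,y_{2p}$ kill $N_p$, and that $N_p$ is a module for $TL_{2,1,n-2p}$ with charges $\kappa_u-p,\kappa_v-p$. If $N_{p+1}=0$, then by (a) we can apply Lemma \ref{peel}(ii) to $N_p$. Taking $p$ maximal, we see that
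\begin{equation}\label{star}
N_p\neq0\ \Longrightarrow\ e_\nu N\neq0\text{ for some $\nu$ in the columns $u,v$ with }b(\nu)\geq p.
\end{equation}
This proves (i), unless $N_1=0$ for all pairs $u<v$, in which case Lemma \ref{peel}(ii) proves it.

For (ii), let $b=b(\lambda)$. By \eqref{order} and \eqref{star}, $N_{b+1}=0$ for every pair $u<v$ containing the non-empty columns of $\lambda$. Apply Lemma \ref{peel}(ii) to $N_b$, where $N_0=N$. It shows that $x$ is killed by every $y_k$, and by $\psi_k$ for $k>2b$.

Let $V_\ell$ be the span of the vectors $\psi_{k_1}\cdots\psi_{k_h}x$ with $h\leq\ell$. By \eqref{dot}, $y_kV_\ell\subseteq V_{\ell-1}$. By \eqref{quad} and \eqref{braid}, such a vector with $h=\ell$ lies in $V_{\ell-1}$ if the expression $s_{k_1}\cdots s_{k_\ell}$ is not reduced. If it is reduced, the vector depends modulo $V_{\ell-1}$ only on the permutation $\pi$ represented. By induction on $\ell$, it suffices to show that the vector is zero for one reduced expression whenever $\pi$ takes $t^\lambda$ to a non-standard tableau.

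In that case $t^\lambda$ has an entry $j$ directly above an entry $j'\leq j+2$ with $\pi(j)>\pi(j')$. Write $\pi=\pi'\pi''$ with lengths adding, where $\pi''$ moves only $j,\dots,j'$ and $\pi''(j)>\pi''(j')$. We show that $\psi_{\pi''}x=0$. If $j>2b$, then $\pi''=s_j$ and we are done. Otherwise $j$ lies in a row $p+1\leq b$. Let $c$ be its residue, and let $c'$ be the residue of the other node in that row. The sequence $\pi''\bi^\lambda$ begins with $\bz_p$, continues with terms from $\{c',c'-1\}$, and then has the term $c-1$. Both $c'$ and $c'-1$ are distant from $c-1$. If this sequence were a weight, then by (a) some weight would begin with $\bz_p,c-1$. This is impossible, since $c-1$ is not a charge for $N_p$.
\end{proof}

\begin{thm}\label{cell}
The elements $C^\lambda_{t,t'}$, for $\lambda\in\fT$ and $t,t'\in\Std(\lambda)$, form a graded cellular basis of $A$ with respect to $\unlhd$, $*$ and $\deg$.
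\end{thm}
\begin{proof}
Let $A^{\lhd\lambda}$ be the ideal generated by the $e_\nu$ with $\nu\lhd\lambda$. Lemma \ref{span}(ii), applied to $A/A^{\lhd\lambda}$, gives for $a\in A$ scalars $r_a(t'',t)$ such that
\[
a\psi_te_\lambda\equiv\sum_{t''\in\Std(\lambda)}r_a(t'',t)\,\psi_{t''}e_\lambda\pmod{A^{\lhd\lambda}}.
\]
Using $*$, we see that the $C^\lambda_{t,t'}$ span $Ae_\lambda A$ modulo $A^{\lhd\lambda}$. By induction, $A^{\lhd\lambda}$ is spanned by the $C^\nu_{t,t'}$ with $\nu\lhd\lambda$. Multiplying the congruence on the right by $\psi_{t'}^*$ now gives the multiplication axiom of a cellular basis. By Lemma \ref{span}(i), $A=\sum_\lambda Ae_\lambda A$, so the elements span $A$. They are clearly homogeneous of the required degrees.

For independence, consider the map $\cR\to\prod_{\lambda\in\fT}\operatorname{End}_RF(\lambda)$, with kernel $J$. By interpolation, its image contains the projection onto each tableau. By \eqref{eval}, it then contains the matrix units joining $t$ to $s_kt$, so the map is surjective. The leading forms for the grading of $\cR$ span an ideal $\overline J$. By Lemma \ref{kill}, this ideal contains the defining relations of $A$. Hence \eqref{dim} gives
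\[
\dim A\geq\dim\cR/\overline J=\dim\cR/J=\sum_{\lambda\in\fT}|\Std(\lambda)|^2.\qedhere
\]
\end{proof}

The cell module $W(\lambda)$ has a basis $\{C_t\mid t\in\Std(\lambda)\}$, in which $C_t$ has weight $\res(t)$. It carries a bilinear form $\phi_\lambda$, and the non-zero quotients $L(\lambda)=W(\lambda)/\operatorname{rad}\phi_\lambda$ are a complete set of pairwise non-isomorphic simple modules \cite[Theorem 3.4]{GL96}. Since $C^\lambda_{t^\lambda,t^\lambda}=e_\lambda$ is idempotent, $\phi_\lambda(C_{t^\lambda},C_{t^\lambda})=1$. Therefore
\begin{equation}\label{nonzero}
e_\lambda L(\lambda)\neq0\quad\text{for all }\lambda\in\fT.
\end{equation}

\section{Decomposition numbers}\label{s5}

In this section, we prove the main theorem. For $\lambda,\mu\in\fT$, put
\[
\Std(\lambda,\mu)=\{t\in\Std(\lambda)\mid\res(t)=\bi^\mu\}.
\]

\subsection{Tableaux with a given residue sequence}

\begin{lem}\label{words}
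(i) $\Std(\mu,\mu)=\{t^\mu\}$, and $\Std(\lambda,\mu)$ is empty unless $\lambda\unlhd\mu$.

(ii) Suppose that $\Std(\lambda,\mu)\neq\emptyset$. Then for some $m\geq0$ there are consecutive intervals $B_1,\dots,B_m\subseteq\{1,\dots,n\}$ of length $e$, called bricks, with the following properties. The word $t^\mu$ is constant on their union. Each $t\in\Std(\lambda,\mu)$ is constant on each brick. The set $\Std(\lambda,\mu)$ is a single orbit of the group $\mathfrak S_m$ which permutes the bricks.
\end{lem}
\begin{proof}
Write $t^\mu=(uv)^bw^{n-2b}$, and build $t\in\Std(\lambda,\mu)$ from left to right. At each step we must choose a column whose next node has the prescribed residue. By \eqref{sep}, columns whose lengths differ by at most one offer different residues. As $t$ uses at most two letters, it begins with $(uv)^b$, followed by $w$ if $n>2b$. If $n=2b$, or if $\lambda$ has only one non-empty column, then $t=t^\mu$ and we take $m=0$. Otherwise let $w'\neq w$ be the other non-empty column of $\lambda$.

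The remaining prescribed residues decrease by one at each step. So $t$ continues with $w$ until the columns $w$ and $w'$ first offer the same residue, if they ever do. At that point either letter may be chosen. The choice must be repeated for $e$ steps, after which the two residues agree again; if $e=0$, it must be repeated to the end. Thus the words in $w,w'$ with residue sequence $\bi^\mu$ are exactly those made of
\begin{itemize}
\item a fixed initial segment of $t^\mu$, of length greater than $2b$;
\item a fixed number $m$ of constant bricks of length $e$, where $m=0$ if $e=0$;
\item a constant final segment, possibly empty, of length less than $e$ if $e>0$.
\end{itemize}
The number of letters $w'$ determines both the final segment and the number of bricks filled with $w'$. This proves (ii). If $t\neq t^\mu$, then both letters occur more than $b$ times in $t$, so $\lambda\lhd\mu$ by \eqref{order}. This proves (i).
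\end{proof}

\begin{lem}\label{same}
The modules $W(\lambda)$ and $M(\lambda)$ have the same composition multiplicities.
\end{lem}
\begin{proof}
For every $\nu\in\fT$ we have $\dim e_\nu W(\lambda)=|\Std(\lambda,\nu)|=\dim e_\nu M(\lambda)$. As $L(\mu)$ is a quotient of $W(\mu)$, Lemma \ref{words}(i) and \eqref{nonzero} show that the matrix $(\dim e_\nu L(\mu))_{\mu,\nu}$ is unitriangular. So the numbers $\dim e_\nu N$ determine the composition multiplicities of any finite dimensional $A$-module $N$.
\end{proof}

In particular, $L(\mu)$ is a composition factor of $M(\mu)$. Since $e_\mu M(\mu)$ is one-dimensional, it is the only composition factor not killed by $e_\mu$.

In the next two subsections we fix $\lambda$ and $\mu$ with $\Std(\lambda,\mu)\neq\emptyset$, and we identify $e_\mu P$ with $R[y_1,\dots,y_n]$.

\subsection{The lower bound}

\begin{lem}\label{lower}
$[M(\lambda):L(\mu)]\geq1$.
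\end{lem}
\begin{proof}
The module $Q=P/\bigl(\overline{K(\lambda)}+\overline{K(\mu)}\bigr)$ is a quotient of both $M(\lambda)$ and $M(\mu)$. A non-zero constant vanishes at no point, so $e_\mu\overline{K(\lambda)}$ and $e_\mu\overline{K(\mu)}$ are spanned by forms of positive degree. Hence $1\in e_\mu P$ has non-zero image in $Q$. Some composition factor of $Q$ is therefore not killed by $e_\mu$. It is a composition factor of $M(\mu)$, so it is $L(\mu)$.
\end{proof}

\subsection{The upper bound}
Let $B_1,\dots,B_m$ be the bricks of Lemma \ref{words}. For $1\leq j<m$, let $\pi_j$ be the permutation which exchanges $B_j$ and $B_{j+1}$, keeping the order within each. On each brick $\bi^\mu$ reads $c,c-1,\dots,c-e+1$, with the same $c$. So $\pi_j$ fixes $\bi^\mu$, and
\[
\sigma_j=\psi_{\pi_j}e_\mu\in e_\mu\cR e_\mu.
\]

\begin{lem}\label{brick}
The operator $\sigma_j$ on $e_\mu P$ preserves polynomial degree and kills $1$. For $f\in e_\mu P$ and $t\in\Std(\lambda,\mu)$,
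\[
(\sigma_jf)(t)=f(\pi_jt)-f(t).
\]
\end{lem}
\begin{proof}
A reduced expression for $\pi_j$ has $e^2$ factors, which exchange each place of $B_j$ once with each place of $B_{j+1}$. The pairs of residues being exchanged therefore run once through $I\times I$. Hence each of the first two cases of \eqref{act} occurs $e$ times, and $\sigma_j$ preserves degree.

If a word $t$ is constant on $B_j\cup B_{j+1}$, then $(\sigma_jf)(t)=0$ by the first case of \eqref{eval}. This proves the formula for such $t$. It also shows that the constant $\sigma_j1$ vanishes at $t^\mu$, so $\sigma_j1=0$.

Now let $t\in\Std(\lambda,\mu)$ have different letters $l$ on $B_j$ and $l'$ on $B_{j+1}$. Repeated use of \eqref{eval} writes $(\sigma_jf)(t)$ as a combination of values $f(t')$, with coefficients independent of $f$, where $t'$ is obtained by rearranging $t$ within these two bricks. Only words $t'\in\Std(\lambda,\mu)$ contribute, and these are $t$ and $\pi_jt$. To reach $\pi_jt$ we must apply all $e^2$ transpositions, each with $d=l-l'$. So the coefficient of $f(\pi_jt)$ is $d^{-e}d^{e}=1$. Taking $f=1$ shows that the coefficient of $f(t)$ is $-1$.
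\end{proof}

\begin{lem}\label{upper}
$[M(\lambda):L(\mu)]\leq1$.
\end{lem}
\begin{proof}
For each $g\in\mathfrak S_m$, choose an expression $g=\pi_{j_1}\cdots\pi_{j_h}$ and put
\[
\tau_g=e_\mu(1+\sigma_{j_1})\cdots(1+\sigma_{j_h}),\qquad \varepsilon=\frac1{m!}\sum_{g\in\mathfrak S_m}\tau_g\in e_\mu\cR e_\mu.
\]
By Lemma \ref{brick}, $\varepsilon$ preserves degree and fixes $1$, and $(\tau_gf)(t)=f(g^{-1}t)$ for $t\in\Std(\lambda,\mu)$. As this set is a single orbit, $\varepsilon f$ takes a constant value $a$ on it. That is, $\varepsilon f-a\in K(\lambda)$.

If $f$ is a form of positive degree, then $\varepsilon f$ is either zero or the leading form of $\varepsilon f-a$. So $\varepsilon f\in\overline{K(\lambda)}$, and $\varepsilon$ has rank at most one on $M(\lambda)$. On the other hand, $\varepsilon$ is the identity on the line $e_\mu M(\mu)$, which is spanned by $1$. Hence it does not kill $L(\mu)$. The rank of $\varepsilon$ on a module is at least the sum of its ranks on the composition factors, and the lemma follows.
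\end{proof}

\begin{exmp}
Let $e=6$, $(\kappa_1,\kappa_2)=(0,3)$, $\mu=((1^{15}),\emptyset)$ and $\lambda=((1^9),(1^6))$. The bricks are $\{4,\dots,9\}$ and $\{10,\dots,15\}$, and $\Std(\lambda,\mu)$ consists of the words $1^31^62^6$ and $1^32^61^6$. The space $e_\mu M(\lambda)$ has basis $1,y_4$. The linear form $\varepsilon y_4$ takes the value $3/2$ at both words, so it is zero in $M(\lambda)$.
\end{exmp}

\subsection{The decomposition matrix}

\begin{thm}\label{main}
(Lehrer and Lyu \cite[\S6.3]{LL}) Let $R$ be a field of characteristic $0$ and let $\Lambda$ satisfy \eqref{sep}. For $\lambda,\mu\in\fT$, the cell module $W(\lambda)$ and the simple module $L(\mu)$ of $TL^\Lambda_{r,1,n}$ satisfy
\[
[W(\lambda):L(\mu)]=\begin{cases}1&\text{if $\lambda\unlhd\mu$ and $e(t)=e_\mu$ for some }t\in\Std(\lambda),\\0&\text{otherwise.}\end{cases}
\]
The condition $\lambda\unlhd\mu$ is implied by the existence of $t$.
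\end{thm}
\begin{proof}
The $e(\bi)$ are orthogonal and $e_\mu\neq0$, so $e(t)=e_\mu$ if and only if $t\in\Std(\lambda,\mu)$. If this set is empty, then $e_\mu W(\lambda)=0$, and the multiplicity is $0$ by \eqref{nonzero}. If it is not empty, then $\lambda\unlhd\mu$ by Lemma \ref{words}, and the multiplicity is $1$ by Lemmas \ref{same}, \ref{lower} and \ref{upper}.
\end{proof}

\section{Further problems}

We used the characteristic of $R$ to regard $1,\dots,r$ as distinct scalars, and to divide by $m!$. Only the second use is essential. The decomposition numbers of the blob algebra in positive characteristic are known from Cox, Graham and Martin \cite{CGM}. It would be interesting to recover them from the action of $\mathfrak S_m$ on $\Std(\lambda,\mu)$.

Formula \eqref{eval} holds for words in any number of letters, so $M(\lambda)$ is also defined for shapes with three or more columns. We do not know what should replace the average $\varepsilon$ for these shapes.

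\end{document}
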